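\documentclass[10pt,a4paper,twoside,reqno]{amsart}

\usepackage[a4paper,left=1in,right=1in,top=1.2in,bottom=1.2in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,array}
\usepackage{enumitem}
\setlist[enumerate]{leftmargin=*,noitemsep}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\scB}{\mathscr{B}}

\begin{document}

\title[Spin-c Killing spinors via the Dirac current]{Low-dimensional complex generalized spin-c Killing spinors via the Dirac current}
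\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the three main results of Carmona Jim\'enez, Gil-Garc\'ia, and Shahbazi on complex generalized spin-c Killing spinors with Killing function $i\mu-\alpha$: their classification on complete surfaces, their equivalence in dimension three with $\mu$-exact trans-Sasakian structures, and the vanishing of $\alpha$ or $\mu$ when the characteristic vector field of such a structure is complete. One identity between $2\times2$ matrices shows, in both dimensions, that the spinor equation is equivalent to a real equation for the Dirac current, in which neither the spin-c structure nor its connection appears. On surfaces, the chiral points are then controlled by a single Taylor coefficient. In dimension three, the completeness theorem follows by sliding a path along the characteristic flow until it is horizontal.
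\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this article is the spin-c Killing equation with a complex Killing function $i\mu-\alpha$ on Riemannian manifolds of dimension two and three. Real Killing functions were treated by Moroianu~\cite{Moroianu} and by Herzlich and Moroianu~\cite{HM}, and imaginary ones in~\cite{GN,Lockman,Carmona}. Gro\ss e and Nakad~\cite{GN} showed that these are the only possibilities from dimension four onwards, and conjectured the same in lower dimensions. Carmona Jim\'enez, Gil-Garc\'ia, and Shahbazi~\cite{CGS} recently settled the question: the conjecture is false for surfaces, even compact ones, and for incomplete three-manifolds, but true for complete three-manifolds. Behind this answer lie a classification on complete surfaces and two theorems in dimension three. We reprove all three, with the same hypotheses and conclusions, using only textbook spin and Riemannian geometry.\medskip

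The proofs in~\cite{CGS}, like those in~\cite{Sasakian,Kenmotsu}, go through the complex-bilinear square of the spinor and the theory of complex spinorial forms~\cite{Forms}. That square takes values in the characteristic line bundle, so this bundle and its connection have to be constructed by hand in each case. We use instead the Hermitian square. It amounts to a nowhere vanishing section $W$, the Dirac current, of a real bundle of rank three, and Proposition~\ref{prop:current} shows that the whole problem is equivalent to:
\begin{equation*}
\nabla_XW=\mu|W|\,X+\alpha\,W\times X.
\end{equation*}
The spin-c structure, the connection, and the spinor are recovered from $W$ once and for all.\medskip

In dimension two, $W$ consists of a vector field $V$ and a function $s$, and we put $N=|W|$. The classification says that a non-parallel solution on a complete surface is of one of two kinds. If $V$ has no zeros, the surface is a quotient by translations of $I\times\R$, for an open interval $I$, with the metric:
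\begin{equation*}
g=(N(x)^2-s(y)^2)(\dd x^2+\dd y^2),
\end{equation*}
see Theorem~\ref{thm:regular}. If $V$ has a zero, the surface is a rotationally symmetric plane or sphere and the solution lies in one of two explicit families, with $\alpha\equiv0$ or $\mu\equiv0$, see Theorem~\ref{thm:chiral}. Together with the local normal form of Theorem~\ref{thm:local}, these are Theorems~3.9, 3.13, and~3.16 of~\cite{CGS}. The second kind accounts for much of the work there. We treat it by observing that a zero of $V$ is a sink or a source for $V$ or for its rotation by a right angle, and that it attracts the whole complement of the zero set.\medskip

In dimension three, the results concern the trans-Sasakian structures of Oubi\~na~\cite{Oubina}, whose definition is recalled in Section~\ref{sec:3d}. They are Theorems~1.1 and~1.2 of~\cite{CGS}.

\begin{thm}\label{thm:equivalence}
Let $\alpha$, $\mu$ be smooth real functions on a Riemannian three-manifold $(M,g)$. A complex generalized spin-c Killing spinor with Killing function $i\mu-\alpha$ exists on $(M,g)$ precisely when $g$ is the metric of a trans-Sasakian structure $(g,\varphi,\xi,\zeta)$ of type $(\alpha,\mu)$ with $\mu\zeta$ exact.
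\end{thm}

\begin{thm}\label{thm:complete}
If a trans-Sasakian structure $(g,\varphi,\xi,\zeta)$ of type $(\alpha,\mu)$ on a connected three-manifold has $\mu\zeta$ closed and $\xi$ complete, then one of the functions $\alpha$, $\mu$ vanishes identically.
\end{thm}

A unit vector field on a complete manifold is complete, so the two theorems combine as follows.

\begin{cor}
The conjecture of Gro\ss e and Nakad holds on complete connected three-manifolds.
\end{cor}

Table~\ref{tab:comparison} lists the steps that we replace.

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|p{0.24\linewidth}|p{0.37\linewidth}|p{0.29\linewidth}|}
\hline
\textbf{Step} & \textbf{In~\cite{CGS}} & \textbf{Here}\\
\hline
From the spinor to the geometry and back & Complex spinorial forms, with separate computations for each dimension and each direction. & One matrix identity (Proposition~\ref{prop:current}).\\
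\hline
A chiral point forces $\alpha\equiv0$ or $\mu\equiv0$ & The ends of the regular locus and a case analysis of its deck group. & A Taylor coefficient and a basin of attraction (Lemma~\ref{lemma:zero}, Theorem~\ref{thm:chiral}).\\
\hline
Extension across the chiral points & Gluing of the line bundle, its connection, and the square in Cartesian coordinates. & The equation for $W$ is a closed condition (Lemma~\ref{lemma:dense}).\\
\hline
Theorem~\ref{thm:complete} & The Chow--Rashevskii theorem and the orbits of a pseudogroup. & One explicit horizontal path (Section~\ref{sec:completeness}).\\
\hline
\end{tabular}
\vspace{5pt}
\caption{Comparison of the proofs.}
\label{tab:comparison}
\end{table}

Several ingredients are borrowed. The Dirac current is a classical tool for Killing spinors, see for instance~\cite{Rademacher,HM,GN}. For a real Killing constant in dimension three, it gives one implication in~\cite[Cor.~6.11]{Forms}, where the converse is proved with the complex-bilinear square. Solving for the $\mathrm{U}(1)$-connection in terms of the spinor is standard in rigid supersymmetry~\cite{CDFK}. On surfaces, the real triple, its differential system, and the two commuting flows are taken from~\cite{CGS}; once that system is available, our proofs of Theorems~\ref{thm:local} and~\ref{thm:regular} are essentially theirs. Lemma~\ref{lemma:rotational} is classical, and Lemma~\ref{lemma:trans} goes back to Olszak~\cite{Olszak}. The path in Section~\ref{sec:completeness} imitates the horizontal lift of a curve to a principal bundle.\medskip

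Section~\ref{sec:pre} fixes conventions and reduces the spinor equation to the equation for $W$. Section~\ref{sec:2d} contains the classification on surfaces. Section~\ref{sec:3d}, which is independent of it, proves Theorems~\ref{thm:equivalence} and~\ref{thm:complete}.

\section{Preliminaries}
\label{sec:pre}

Let $(M,g)$ be a connected oriented Riemannian manifold of dimension $d\in\{2,3\}$, without boundary. By a \emph{spinor bundle} we mean the Hermitian rank-two bundle $S$ associated with a spin-c structure. As in~\cite{CGS}, vectors act on $S$ by Hermitian endomorphisms with $X\cdot X=g(X,X)$, and for $d=3$ a positive orthonormal frame satisfies $e_1\cdot e_2\cdot e_3=i$. A unitary connection $A$ on the characteristic line bundle $\cL=\wedge^2S$ and the Levi-Civita connection induce a connection on $S$. We write $\nabla$ for all of these.\medskip

We use three standard facts~\cite{Friedrich,LM}. A spinor bundle exists, since $M$ is spin. The tensor product of a spinor bundle and a Hermitian line bundle is a spinor bundle. Adding an imaginary one-form $2\vartheta$ to $A$ adds $\vartheta$ to the connection on $S$.

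\begin{definition}
Let $\alpha$, $\mu\in C^\infty(M,\R)$. A non-zero section $\eta$ of some spinor bundle is a \emph{complex generalized spin-c Killing spinor} with \emph{Killing function} $i\mu-\alpha$ if, for some connection $A$:
\begin{equation}\label{eq:killing}
\nabla_X\eta=\kappa\,X\cdot\eta,\qquad \kappa:=\tfrac12(\mu+i\alpha),\qquad X\in TM.
\end{equation}
We abbreviate this to \emph{generalized Killing spinor}.
\end{definition}

Such a spinor has no zeros, because~\eqref{eq:killing} is a linear ordinary differential equation along every curve. It is parallel exactly when $\alpha\equiv\mu\equiv0$.\medskip

To treat both dimensions together, put $E:=TM$ if $d=3$ and $E:=TM\oplus\R n$ if $d=2$. In the second case $n$ is a parallel unit section orthogonal to $TM$, which acts on $S$ as the chirality operator $-ie_1\cdot e_2$, and $(e_1,e_2,n)$ is declared positive. In both cases a positive orthonormal frame of $E$ acts by the Pauli matrices in a suitable unitary frame of $S$. Hence $\R\oplus E$ is identified, compatibly with $\nabla$, with the bundle of Hermitian endomorphisms of $S$, and:
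\begin{equation}\label{eq:pauli}
Y\cdot Z=g(Y,Z)+i\,Y\times Z,\qquad Y,Z\in E.
\end{equation}

Write $\chi\otimes\eta^*$ for the endomorphism $\psi\mapsto(\psi,\eta)\chi$, where the Hermitian product is linear in its first entry. The \emph{Dirac current} of a spinor $\eta$ is the section $W$ of $E$ defined, together with a function $N$, by:
\begin{equation}\label{eq:square}
2\,\eta\otimes\eta^*=N+W.
\end{equation}
The left side has eigenvalues $2|\eta|^2$ and $0$, and the right side has eigenvalues $N\pm|W|$. Thus $N=|W|=|\eta|^2$. Moreover, $W$ is the current of $\eta$ if and only if $|\eta|^2=|W|$ and $W\cdot\eta=|W|\eta$.

\begin{prop}\label{prop:current}
A nowhere vanishing section $W$ of $E$, with norm $N$, is the Dirac current of a generalized Killing spinor with Killing function $i\mu-\alpha$ if and only if:
\begin{equation}\label{eq:current}
\nabla_XW=\mu N X+\alpha\,W\times X,\qquad X\in TM.
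\end{equation}
In that case $X(N)=\mu\,g(W,X)$, and $W$ determines $(S,\nabla,\eta)$ up to a unique isomorphism.
\end{prop}

\begin{proof}
Let $\eta$ be any spinor with current $W$, let $A$ be any connection, and put $\chi_X:=\nabla_X\eta-\kappa X\cdot\eta$. Differentiating~\eqref{eq:square} and using~\eqref{eq:pauli}, we get:
\begin{equation}\label{eq:identity}
\begin{split}
2(\chi_X\otimes\eta^*+\eta\otimes\chi_X^*)&=\nabla_X(N+W)-\kappa\,X\cdot(N+W)-\overline\kappa\,(N+W)\cdot X\\
&=\big(X(N)-\mu\,g(W,X)\big)+\big(\nabla_XW-\mu NX-\alpha\,W\times X\big).
\end{split}
\end{equation}
If $\eta$ solves~\eqref{eq:killing}, then the scalar part and the vector part of the last line both vanish.\medskip

Conversely, assume~\eqref{eq:current}. Its inner product with $W$ gives $X(N)=\mu\,g(W,X)$, so the last line of~\eqref{eq:identity} is zero. Take any spinor bundle $S_0$, and let $\mathcal F\subset S_0$ be the line bundle on which $W$ acts as $N$. The inclusion of $\mathcal F$ is a unit section of the spinor bundle $S:=S_0\otimes\mathcal F^*$, and multiplying it by $\sqrt N$ gives a spinor $\eta$ with current $W$. For any connection $A$, we then have $\chi_X\otimes\eta^*+\eta\otimes\chi_X^*=0$. Applying this endomorphism to $\eta$ shows that $\chi_X=\vartheta(X)\eta$ for a complex one-form $\vartheta$, and substituting back gives $\vartheta+\overline\vartheta=0$. So $\eta$ solves~\eqref{eq:killing} for the connection $A-2\vartheta$.\medskip

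Finally, let $\eta$ and $\eta'$ be solutions with current $W$. At each point, the unitary Clifford-linear maps $S\to S'$ form a circle, and they respect the eigenlines of $W$. Exactly one of them sends $\eta$ to $\eta'$. Under the resulting isomorphism the two connections differ by a one-form, which vanishes by~\eqref{eq:killing}.
\end{proof}

\begin{lemma}\label{lemma:dense}
If a smooth nowhere vanishing section $W$ of $E$ solves~\eqref{eq:current} on a dense open set, then $\alpha$ and $\mu$ extend smoothly to $M$ and~\eqref{eq:current} holds everywhere.
\end{lemma}

\begin{proof}
The maps $X\mapsto NX$ and $X\mapsto W\times X$ are nowhere vanishing, mutually orthogonal sections of $T^*M\otimes E$, so they frame a smooth subbundle. The section $\nabla W$ lies in this subbundle over a dense set, hence everywhere, and its coefficients in the frame are smooth.
\end{proof}

\section{Generalized Killing spinors on surfaces}
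\label{sec:2d}

In this section $d=2$, and $J$ denotes the positive rotation of $TM$ by a right angle.

\subsection{The real triple and its differential system}

Write $W=V+sn$ with $V$ tangent to $M$. Nowhere vanishing sections of $E$ then correspond to \emph{real triples} $(N,s,V)$, consisting of two smooth functions and a smooth vector field with:
\begin{equation*}
N>0,\qquad N^2-s^2=|V|^2.
\end{equation*}
A spinor is chiral exactly at the zeros of $V$. The complement $M^\circ$ of the zero set is the \emph{regular locus}. We call a real triple \emph{Killing} if it comes from a generalized Killing spinor. Since $n\times X=JX$ and $V\times X=g(JV,X)n$, Proposition~\ref{prop:current} says that this happens if and only if, for some functions $\alpha$ and $\mu$:
\begin{equation}\label{eq:system}
\nabla_XV=\mu NX+\alpha s\,JX,\qquad \dd s=\alpha\,g(JV,\cdot),\qquad \dd N=\mu\,g(V,\cdot).
\end{equation}
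In particular, $\nabla V$ commutes with $J$, and we read off:
\begin{equation}\label{eq:commute}
[V,JV]=J\nabla_VV-\nabla_{JV}V=0,\qquad V(s)=0,\qquad (JV)(N)=0.
\end{equation}

By the first equation in~\eqref{eq:system}, $V$ is a conformal vector field. In a holomorphic coordinate $z$ it therefore has the form $V=Z+\overline Z$, where $Z=f(z)\partial_z$ and $f$ is holomorphic. If $V\equiv0$, then $|s|=N>0$ and the same equation gives $\alpha\equiv\mu\equiv0$. Otherwise the zeros of $V$ are isolated, so $M^\circ$ is connected and dense.

\subsection{The local normal form}

We say that coordinates $(x,y)$ are \emph{adapted} to a real triple if:
\begin{equation*}
V=\partial_x,\qquad JV=\partial_y,\qquad N=N(x),\qquad s=s(y).
\end{equation*}
In such coordinates the metric is necessarily:
\begin{equation}\label{eq:metric}
g=(N(x)^2-s(y)^2)(\dd x^2+\dd y^2).
\end{equation}

\begin{thm}\label{thm:local}
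A real triple with $N>|s|$ is Killing if and only if adapted coordinates exist around every point. The Killing function is then given by:
\begin{equation}\label{eq:functions}
\mu=\frac{N'(x)}{N^2-s^2},\qquad \alpha=\frac{s'(y)}{N^2-s^2}.
\end{equation}
\end{thm}

\begin{proof}
For a Killing triple, $V$ and $JV$ are independent and commute, so they are locally coordinate vector fields. The coordinates are adapted by~\eqref{eq:commute}. Conversely, the Christoffel symbols of~\eqref{eq:metric} give:
\begin{equation*}
\nabla_X\partial_x=\frac{NN'X+ss'JX}{N^2-s^2}.
\end{equation*}
Hence~\eqref{eq:system} holds with the globally defined functions $\mu=V(N)/|V|^2$ and $\alpha=(JV)(s)/|V|^2$, which are~\eqref{eq:functions}.
\end{proof}

\begin{remark}\label{rmk:bilinear}
The statements in~\cite{CGS} also record the connection and the complex-bilinear square $\rho=c+\theta$. Both are easily recovered. Let $\scB(\psi,\chi):=(n\cdot\psi)\wedge\chi\in\cL$, a parallel symmetric pairing, so that $2c=\scB(\eta,\eta)$ and $2\theta(X)=\scB(X\cdot\eta,\eta)$. On $M^\circ$ put $e_1:=V/|V|$ and $e_2:=Je_1$, with dual coframe $e^1,e^2$. Take the unitary frame of $S$ in which $e_1,e_2,n$ are the Pauli matrices, with its phase fixed by:
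\begin{equation*}
\eta=\tfrac1{\sqrt2}\big(\sqrt{N+s},\sqrt{N-s}\big).
\end{equation*}
Let $\mathfrak l$ be the induced unit section of $\cL$, and write $\nabla\mathfrak l=i\beta\otimes\mathfrak l$. Then:
\begin{equation}\label{eq:rho}
2\rho=(|V|+Ne^1+is\,e^2)\otimes\mathfrak l,\qquad |V|\,\beta=\alpha Ne^1+\mu s\,e^2.
\end{equation}
The first formula is a substitution. The second is the imaginary part of $\nabla c=(\mu+i\alpha)\theta$, which follows from~\eqref{eq:killing}. In adapted coordinates they read:
\begin{equation*}
2\rho=\sqrt{N^2-s^2}\,(1+N\dd x+is\,\dd y)\otimes\mathfrak l,\qquad (N^2-s^2)\beta=Ns'\dd x+sN'\dd y.
\end{equation*}
Equation~\eqref{eq:rho} also shows that the triple $(N,s,v)$ built from $\rho$ in~\cite{CGS} is ours, with $4v=g(V,\cdot)$.
\end{remark}

\subsection{Complete surfaces without chiral points}

\begin{lemma}\label{lemma:action}
Let $(N,s,V)$ be a Killing triple with $V\not\equiv0$ on a complete surface. The fields $V/N$ and $JV$ generate an action of $\R^2$ on $M$, which fixes the zeros of $V$ and is transitive on $M^\circ$.
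\end{lemma}

\begin{proof}
We have $|V/N|\leq1$ and $|JV|\leq N$, and $N$ is constant along the integral curves of $JV$. So every integral curve of either field has bounded speed, and both fields are complete. They commute by~\eqref{eq:commute}. They vanish at the zeros of $V$ and are independent on $M^\circ$. Thus the orbits in the connected set $M^\circ$ are open, and there is only one.
\end{proof}

\begin{thm}\label{thm:regular}
Let $(N,s,V)$ be a real triple with $N>|s|$ on a complete surface. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item The triple is Killing.
\item The universal cover of $M$ has global adapted coordinates $(x,y)\in I\times\R$, with $I$ an open interval.
\end{enumerate}
In that case the deck group $\Lambda$ is a discrete group of translations, all vertical if $I\neq\R$. Conversely, let $\Lambda$ be any discrete group of translations of $I\times\R$, and let $N(x)>|s(y)|$ be smooth $\Lambda$-invariant functions. Then $(N,s,\partial_x)$ is a Killing triple on $(I\times\R)/\Lambda$ with the metric~\eqref{eq:metric}.
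\end{thm}

\begin{proof}
Assume (i). By Lemma~\ref{lemma:action}, $M$ is the quotient of $\R^2$ by a discrete stabilizer. So the universal cover is $\R^2$, with coordinates $(u,y)$ such that $\partial_u=V/N$ and $\partial_y=JV$. By~\eqref{eq:commute}, $N=N(u)$ and $s=s(y)$. The function $x:=\int_0^u\dd\tau/N(\tau)$ maps $\R$ diffeomorphically onto an open interval $I$, and $\partial_x=V$. This proves (ii). Deck transformations preserve $\partial_x$ and $\partial_y$, so they are translations, and they preserve $I\times\R$. The implication from (ii) to (i) and the last assertion follow from Theorem~\ref{thm:local}.
\end{proof}

\subsection{Complete surfaces with chiral points}

The key step is local and does not use completeness.

\begin{lemma}\label{lemma:zero}
Let $(N,s,V)$ be a Killing triple with $V\not\equiv0$, and let $p$ be a zero of $V$. Then $p$ is a simple zero, and exactly one of $\alpha(p)$, $\mu(p)$ is non-zero.
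\end{lemma}

\begin{proof}
By~\eqref{eq:commute}, the operator $V\circ JV=JV\circ V$ annihilates $N^2$ and $s^2$, and hence $|V|^2$. In a holomorphic coordinate centered at $p$ we have $V=Z+\overline Z$ and $JV=i(Z-\overline Z)$, so this operator is $i(Z^2-\overline Z{}^2)$. Therefore the function $Z^2(|V|^2)$ is real.\medskip

Write $Z=(\lambda z^k+\cdots)\partial_z$ with $\lambda\neq0$ and $k\geq1$. Then $|V|^2=z^k\overline z^kG$ with $G$ smooth and $G(0)>0$, and:
\begin{equation*}
Z^2(|V|^2)=k(2k-1)\,G(0)\,\lambda^2z^{3k-2}\,\overline z^k+O(|z|^{4k-1}).
\end{equation*}
The leading term must be real along every ray, that is, $\lambda^2z^{2k-2}\in\R$ for all $z$. Hence $k=1$, and $\lambda$ is real or imaginary. By~\eqref{eq:system} we have $\lambda=(\mu N+i\alpha s)(p)$, and $|s(p)|=N(p)>0$.
\end{proof}

A \emph{rotational plane} or \emph{sphere} is the smooth surface obtained from the oriented cylinder:
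\begin{equation*}
g=\dd r^2+h(r)^2\dd t^2,\qquad (r,t)\in(0,L)\times\R/2\pi\Z,
\end{equation*}
with $L=\infty$ or $L<\infty$ respectively, by adding a \emph{pole} at each finite end. Here $h>0$, and at each pole $h$ extends as a smooth odd function of the distance to the pole, with derivative one. The following fact is classical; we prove it for completeness.

\begin{lemma}\label{lemma:rotational}
If a complete surface has a Killing vector field $K\not\equiv0$ with a zero $p$, then it is a rotational plane or sphere with $K=a\partial_t$ for a constant $a\neq0$.
\end{lemma}

\begin{proof}
The flow of $K$ rotates $T_pM$ with some angular velocity $a\neq0$. Put $F(r,t):=\exp_p(r\cos t\,e_1+r\sin t\,e_2)$ for a positive orthonormal basis of $T_pM$. The flow commutes with $\exp_p$, so by the Gauss lemma:
\begin{equation*}
K\circ F=a\,\partial_tF=a\,h(r)\,J\partial_rF,
\end{equation*}
where $h$ is smooth, odd, and independent of $t$, with $h'(0)=1$. Let $L\leq\infty$ be the first positive zero of $h$, and let $D\subset T_pM$ be the open disk of radius $L$. For $0<r<L$, the field $K$ is non-zero at $F(r,t)$ and determines the unit vector $\partial_rF$ there. Following this geodesic backwards to the first zero of $K$ recovers $r$ and $t$. Hence $\exp_p$ is an injective local diffeomorphism on $D$, and $F^*g=\dd r^2+h^2\dd t^2$. If $L=\infty$, it is onto by the Hopf--Rinow theorem.\medskip

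If $L<\infty$, then $\partial_tF(L,t)=0$. So all radial geodesics meet at a zero $p'$ of $K$, which is conjugate to $p$, and none of them minimizes beyond it. Thus $M=\exp_p(\overline D)=\exp_p(D)\cup\{p'\}$ is the one-point compactification of $D$. Now repeat the construction at $p'$. By rotational symmetry, its radial geodesics are the previous ones reversed, so its circle of radius $r$ has length $2\pi h(L-r)$. This gives the required behavior of $h$ at $L$.
\end{proof}

\begin{thm}\label{thm:chiral}
Let $(N,s,V)$ be a real triple on a complete surface, and suppose that $V$ has a zero. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item The triple comes from a non-parallel generalized Killing spinor.
\item The surface is a rotational plane or sphere and, for some constant $a\neq0$, one of the following holds:
\begin{equation*}
\textup{(I)}\quad s\text{ is a non-zero constant and }V=ah\,\partial_r;\qquad\quad \textup{(R)}\quad N\text{ is constant and }V=a\,\partial_t.
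\end{equation*}
\end{enumerate}
In case \textup{(I)} we have $\alpha\equiv0$ and $\mu=ah'/N$. In case \textup{(R)} we have $\mu\equiv0$ and, away from the poles, $\alpha=-s'(r)/(ah)$.
\end{thm}

\begin{proof}
Assume (i), so that $V\not\equiv0$, and let $p$ be a zero of $V$. By Lemma~\ref{lemma:zero} there are two cases.\medskip

Suppose that $\alpha(p)=0\neq\mu(p)$. The linearization of $V/N$ at $p$ is $\mu(p)\Id$, so $p$ is a sink or a source. Consider the set of points of $M^\circ$ whose trajectory under $V/N$ tends to $p$ in the corresponding time direction. This set is non-empty. It is also invariant under the action of Lemma~\ref{lemma:action}, which fixes $p$ and commutes with the flow, so it is all of $M^\circ$. Since $s$ is constant along the trajectories, $s\equiv s(p)\neq0$. Now~\eqref{eq:system} gives $\alpha\equiv0$ and $\nabla(JV)=\mu NJ$, so $JV$ is a Killing vector field. Lemma~\ref{lemma:rotational} gives $JV=a\partial_t$, which is (I).\medskip

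Suppose that $\mu(p)=0\neq\alpha(p)$. The linearization of $JV$ at $p$ is $-\alpha(p)s(p)\Id$, and $N$ is constant along the trajectories of $JV$. The same argument gives $N\equiv N(p)$. Then $\mu\equiv0$, the field $V$ is Killing, and Lemma~\ref{lemma:rotational} gives (R).\medskip

Assume (ii). In both cases $N^2-s^2=a^2h^2$, so the continuous functions $N$ and $s$ depend only on $r$. Away from the poles, adapted coordinates are given in cases (I) and (R), respectively, by:
\begin{equation*}
(\dd x,\dd y)=\Big(\frac{\dd r}{ah},\frac{\dd t}{a}\Big),\qquad (\dd x,\dd y)=\Big(\frac{\dd t}{a},-\frac{\dd r}{ah}\Big).
\end{equation*}
By Theorem~\ref{thm:local}, Equation~\eqref{eq:current} holds there with the stated $\alpha$ and $\mu$. By Lemma~\ref{lemma:dense} it holds on $M$, and Proposition~\ref{prop:current} supplies the spinor. The spinor is not parallel because $|V|$ is not constant.
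\end{proof}

\begin{remark}\label{rmk:polar}
Smoothness of the triple at the poles is automatic. Indeed, $\partial_t$, $h\partial_r=-J\partial_t$, and $h^2=|\partial_t|^2$ are smooth on $M$. In case (I) we have $N=\sqrt{s^2+a^2h^2}$, and in case (R) we have $s=\pm\sqrt{N^2-a^2h^2}$ near a pole. In particular, every rotational plane or sphere carries solutions of type (I). After multiplying $\mathfrak l$ by the sign of $a$, Equation~\eqref{eq:rho} becomes:
\begin{align*}
\textup{(I)}\quad&2\rho=(ah+N\dd r+ish\,\dd t)\otimes\mathfrak l,&\beta&=\frac{sh'}{N}\dd t;\\
\textup{(R)}\quad&2\rho=(ah-is\,\dd r+Nh\,\dd t)\otimes\mathfrak l,&\beta&=\frac{N\alpha}{a}\dd t.
\end{align*}
\end{remark}

\begin{cor}
For a non-parallel generalized Killing spinor on a complete surface:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $M$ is diffeomorphic to $\R^2$, $S^1\times\R$, $T^2$, or $S^2$.
\item If $\alpha\not\equiv0$ and $\mu\not\equiv0$, then the spinor is nowhere chiral and $\alpha\mu\not\equiv0$.
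\item If $M$ is compact, it is either a rotational sphere, with $\alpha\equiv0$ or $\mu\equiv0$, or a torus $\R^2/\Lambda$ with the metric~\eqref{eq:metric} and $N$, $s$ not both constant. On a torus, $\alpha$ and $\mu$ have a common zero.
\end{enumerate}
Every surface listed in \textup{(iii)} carries a non-parallel generalized Killing spinor.
\end{cor}

\begin{proof}
The lists in (i) and (iii) come from Theorems~\ref{thm:regular} and~\ref{thm:chiral}, since $\Lambda$ has rank at most two. Existence follows from Theorem~\ref{thm:regular} and Remark~\ref{rmk:polar}. In (ii), Theorem~\ref{thm:chiral} excludes chiral points. By~\eqref{eq:functions} there are $x_0\in I$ and $y_0\in\R$ with $N'(x_0)\neq0$ and $s'(y_0)\neq0$, and then $\alpha\mu\neq0$ at $(x_0,y_0)$. On a torus, \eqref{eq:system} gives $\mu V+\alpha JV=0$ at a maximum of $N+s$, and $V$ has no zeros.
\end{proof}

\begin{example}
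The existence of complete counterexamples to the conjecture, first shown in~\cite{CGS}, can be read off from~\eqref{eq:functions}. The choice $N=3+\tanh x$, $s=\tanh y$ gives a complete plane with $\alpha\mu>0$. The choice $N=3+\sin x$, $s=\sin y$ gives a torus with $\alpha\mu\not\equiv0$.
\end{example}

\section{Generalized Killing spinors on three-manifolds}
\label{sec:3d}

In this section $d=3$, so that the Dirac current is a vector field.

\subsection{The trans-Sasakian structure of a generalized Killing spinor}

An \emph{almost contact metric structure} $(g,\varphi,\xi,\zeta)$ consists of a metric $g$, a unit vector field $\xi$ with dual one-form $\zeta$, and a skew-symmetric endomorphism $\varphi$ with $\varphi^2=-\Id+\zeta\otimes\xi$. It is \emph{trans-Sasakian of type $(\alpha,\mu)$} if:
\begin{equation}\label{eq:trans}
(\nabla_X\varphi)Y=\alpha\big(g(X,Y)\xi-\zeta(Y)X\big)+\mu\big(g(\varphi X,Y)\xi-\zeta(Y)\varphi X\big).
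\end{equation}
The endomorphism $\varphi$ kills $\xi$ and rotates $\xi^\perp$ by a right angle. So there is exactly one orientation of $M$ for which:
\begin{equation*}
\varphi X=X\times\xi,
\end{equation*}
and we use this orientation, as does~\cite{CGS}. Conversely, on an oriented Riemannian three-manifold this formula defines an almost contact metric structure for every unit vector field $\xi$.

\begin{lemma}\label{lemma:trans}
Equation~\eqref{eq:trans} is equivalent to:
\begin{equation}\label{eq:xi}
\nabla_X\xi=\mu\big(X-\zeta(X)\xi\big)+\alpha\,\xi\times X.
\end{equation}
\end{lemma}

\begin{proof}
The cross product is parallel, so the left side of~\eqref{eq:trans} is $Y\times\nabla_X\xi$. Since $Y\times(\xi\times U)=g(U,Y)\xi-\zeta(Y)U$ for every $U$, the right side is $Y\times(\xi\times(\alpha X+\mu\varphi X))$. Finally, $\xi\times\varphi X=X-\zeta(X)\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equivalence}]
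Write a nowhere vanishing vector field as $W=e^f\xi$ with $|\xi|=1$. Equation~\eqref{eq:current} becomes:
\begin{equation*}
\dd f(X)\,\xi+\nabla_X\xi=\mu X+\alpha\,\xi\times X.
\end{equation*}
Its component along $\xi$ is $\dd f=\mu\zeta$, and its component orthogonal to $\xi$ is~\eqref{eq:xi}. By Lemma~\ref{lemma:trans}, the nowhere vanishing solutions of~\eqref{eq:current} are therefore the trans-Sasakian structures of type $(\alpha,\mu)$ together with a primitive $f$ of $\mu\zeta$. Proposition~\ref{prop:current} gives both implications.
\end{proof}

\subsection{Completeness of the characteristic vector field}
\label{sec:completeness}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
By~\eqref{eq:xi} we have $\dd\zeta(X,Y)=2\alpha\,g(\xi\times X,Y)$. So $\dd\zeta$ vanishes exactly where $\alpha$ does, and $\iota_\xi\dd\zeta=0$. By Cartan's formula, the flow $\Phi$ of $\xi$ preserves $\zeta$, and hence $\dd\zeta$. Contracting the hypothesis $\dd\mu\wedge\zeta+\mu\,\dd\zeta=0$ with $\xi$, and substituting the result back, we get:
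\begin{equation*}
\dd\mu=\xi(\mu)\,\zeta,\qquad \mu\,\dd\zeta=0.
\end{equation*}

Suppose that $\alpha(p)\neq0$. Then $\dd\zeta\neq0$ along the whole orbit of $p$, so $\mu$ vanishes on that orbit. Given $q\in M$, choose a smooth path $\gamma\colon[0,1]\to M$ from $q$ to $p$, and use the completeness of $\xi$ to define:
\begin{equation*}
\delta(\tau):=\Phi_{-u(\tau)}(\gamma(\tau)),\qquad u(\tau):=\int_0^\tau\zeta(\dot\gamma).
\end{equation*}
Since the flow preserves $\zeta$, we have $\zeta(\dot\delta)=\zeta(\dot\gamma)-\dot u=0$. Thus $\mu$ is constant along $\delta$. This path starts at $q$ and ends on the orbit of $p$, so $\mu(q)=0$.
\end{proof}

\begin{remark}
After its first two sentences, the proof uses neither the metric nor the dimension. It shows that if $\zeta(\xi)=1$ and $\iota_\xi\dd\zeta=0$ for a complete vector field $\xi$ on a connected manifold, and $\mu\zeta$ is closed, then $\mu\equiv0$ or $\dd\zeta\equiv0$. Completeness cannot be dropped from Theorem~\ref{thm:complete}, by the example in~\cite[Sec.~4.2]{CGS}.
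\end{remark}

\end{document}
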